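\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CSP}{\operatorname{CSP}}
\newcommand{\NRD}{\operatorname{NRD}}
\newcommand{\OR}{\operatorname{OR}}
\newcommand{\CYC}{\operatorname{CYC}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\Lift}{\operatorname{Lift}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\cI}{\mathcal I}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\title{Barely Super-linear Non-Redundancy for Ternary CSPs\\ via Shrinking Instances}
\author{Claude}
\date{Autonomous unpublished manuscript}

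\begin{document}
\maketitle

\begin{abstract}
The non-redundancy $\NRD(P,n)$ of a predicate $P$ is the largest number of $P$-constraints on $n$ variables none of which follows from the others. For a nontrivial binary predicate it is either linear or quadratic. Brakensiek, Guruswami, Jansen, Lagerkvist, and Wahlstr\"om [FOCS 2026] asked whether, for ternary predicates, its exponent can approach $1$ arbitrarily closely.

We show that it can. For each $g\ge3$ we give an explicit ternary predicate $T_g$ on a domain of size $2g$ whose non-redundancy lies between $\Omega(n^{1+2/(3g-3)})$ and $O(n^{1+1/g})$. The upper bound is tight exactly when the Erd\H{o}s girth conjecture holds for girth $2g$. In particular, $4/3$, $5/4$ and $7/6$ are exponents of ternary predicates.

The proof uses the \emph{shrinking instances} that the same authors recently introduced for proving lower bounds. We show that, for a suitably chosen target predicate, shrinking instances determine the non-redundancy up to a constant factor. This turns any conditional predicate of arity $r$ and exponent $\alpha$ into an ordinary predicate of arity $r+1$ and exponent $2-1/\alpha$. As a further consequence, every rational $s\ge1$ is a limit from above of exponents of predicates of one fixed arity.
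\end{abstract}

\section{Introduction}

An instance of a \emph{constraint satisfaction problem} (CSP) may contain constraints that do no work, because every assignment satisfying the others satisfies them too. An instance with no such constraint is \emph{non-redundant}. For a predicate $P\subseteq D^r$ over a finite domain, $\NRD(P,n)$ denotes the maximum size of a non-redundant instance on $n$ variables. For example, among equality constraints one can delete any constraint that lies on a cycle, so fewer than $n$ are ever needed. For the predicate $\OR_2=\{01,10,11\}$, the $\binom n2$ constraints on all pairs of variables are non-redundant.

The quantity was defined by Bessiere, Carbonnel, and Katsirelos~\cite{BCK20} in the context of learning constraint networks. It has since been tied to kernelization~\cite{C22}, to sparsification~\cite{BG25}, and to streaming algorithms~\cite{SV26}. In each of these settings one would like to know which growth rates are possible.

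\paragraph*{Exponents in fixed arity}
In arity $2$, the two examples above exhaust the possibilities: every nontrivial predicate has non-redundancy $\Theta(n)$ or $\Theta(n^2)$~\cite{BCK20,BZ20}. When the arity is unrestricted, Brakensiek, Guruswami, Jansen, Lagerkvist, and Wahlstr\"om~\cite{Richness} showed that $\Theta(n^{p/q})$ occurs for every rational $p/q\ge1$. Their predicate has arity $p$, so its arity grows as the exponent tends to $1$.

Arity $3$ is the first in which fractional exponents appear~\cite{BG25}. At the top of the range there is a gap, since Carbonnel~\cite{C22} proved that a ternary predicate has non-redundancy $\Theta(n^3)$ or $O(n^{2.75})$. Above the exponent $2$ there is no gap, since~\cite{Richness} gives ternary predicates with non-redundancy $n^{2+\Theta(1/k)}$ for every $k\ge2$. The bottom of the range was left open in~\cite[Section~1.1.1]{Richness}:
\begin{center}
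\emph{Can the non-redundancy exponent of a ternary predicate be\\ larger than $1$, yet arbitrarily close to $1$?}
\end{center}

\paragraph*{Ternary predicates close to linear}
The candidates proposed in~\cite{Richness} are predicates $\CYC_m^*$, for odd $m$, with non-redundancy $O(n^{m/(m-1)})$. They have no Mal'tsev embedding, which is the standard certificate of linear non-redundancy. However, that paper gives no super-linear lower bound for them. Recent work in this regime has developed upper bounds through Abelian covers~\cite{Covers} and through locally decodable codes~\cite{LDC}.

For lower bounds, Brakensiek et al.~\cite{Shrinking} introduced \emph{shrinking instances} and used them to prove the bound $\Omega(n^{4/3})$ for two ternary conditional predicates, without a matching upper bound. To our knowledge, no ternary predicate was known to have non-redundancy both $\Omega(n^{1+\eps})$ and $O(n^{3/2-\eps})$ for some $\eps>0$.

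\subsection{Our Contributions and Technical Overview}

We answer the question affirmatively. For $g\ge2$, write the cycle of length $2g$ as the binary predicate
\[
 C_{2g}=\{(a,b)\in\{0,\dots,2g-1\}^2 : a\text{ even},\ b\text{ odd},\ a-b\equiv\pm1 \pmod{2g}\},
\]
and define
\begin{equation}\label{eq:Tg}
 T_g=\bigl\{\bigl((a,z),(b,z),(a,b)\bigr) : (a,b)\in C_{2g},\ z\in\{0,1\},\ (a,b,z)\ne(0,2g-1,0)\bigr\}.
\end{equation}
Each of the three coordinates takes $2g$ values. After renaming these values, $T_g$ is a ternary predicate with $4g-1$ tuples on a domain of size $2g$.

\begin{theorem}[See Theorem~\ref{thm:ternary}]\label{thm:intro-ternary}
For every $g\ge3$,
\[
 \Omega\bigl(n^{1+\frac{2}{3g-3}}\bigr)\le\NRD(T_g,n)\le O\bigl(n^{1+\frac1g}\bigr).
\]
The upper bound is tight for $g\in\{3,4,6\}$. For general $g$, its tightness is equivalent to the Erd\H{o}s girth conjecture for girth $2g$.
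\end{theorem}

Thus the gap above linear non-redundancy that exists in arity $2$ disappears already in arity~$3$.

\subsubsection{From lower bounds to exact bounds}

A \emph{conditional predicate} $P\mid Q$, with $P\subsetneq Q$, is a predicate $P$ together with the requirement that the assignment witnessing a constraint sends that constraint into $Q\setminus P$. Conditional predicates with exponents near $1$ are easy to find. If $C_{2g}^*$ is the cycle with one edge removed, then the non-redundant instances of $C_{2g}^*\mid C_{2g}$ are the graphs of girth at least $2g$~\cite{Richness}. The difficulty is to remove the condition. For $g\ge3$, both $C_{2g}^*$ and $C_{2g}$ are quadratic as ordinary predicates. The known ways of removing a condition multiply the non-redundancy by at least $n$~\cite{Richness,Arity4,Shrinking}, and so they only reach exponents of $2$ or more.

The idea of~\cite{Shrinking} is to fix sets of coordinates $\cI=(I_1,\dots,I_\ell)$ and to use the projections of the constraints onto these sets as the variables of a new instance. Only the projections that actually occur are counted. If each set $I_j$ has far fewer projections than there are constraints, then the instance \emph{shrinks}, and the new instance has super-linear size.

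We apply the same projections to the predicate. This gives an ordinary $\ell$-ary predicate $P^{\cI}$, whose tuples are the lists $(\pi_{I_1}x,\dots,\pi_{I_\ell}x)$ for $x\in P$. Suppose that $Q$ can be recovered from its projections. Then membership in $Q^{\cI}$ says only that each entry comes from the right alphabet and that overlapping entries agree. Such conditions are all implied by $O(n)$ of the constraints, and the remaining constraints form a shrinking instance.

\begin{theorem}[Informal version of Theorem~\ref{thm:exact}]
If $Q$ is determined by its projections onto $\cI$, then $\NRD(P^{\cI},n)$ is, up to constant factors and an additive $O(n)$, the size of the largest non-redundant instance of $P\mid Q$ in which every projection has size at most $n$.
\end{theorem}

\subsubsection{Removing a condition with one extra coordinate}

The hypothesis on $Q$ holds automatically if one of the sets $I_j$ contains all coordinates of $Q$, but then nothing shrinks. To make room, we add a selector coordinate $z$. We project onto the original constraint as a whole, and onto each original coordinate paired with $z$. For this family the best possible shrinking can be computed.

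\begin{theorem}[Informal version of Theorem~\ref{thm:lift}]
Let $P\mid Q$ have arity $r$, and let $\nu(m)$ be the least number of variables of an $r$-partite non-redundant instance with $m$ constraints. There is an ordinary predicate of arity $r+1$ with non-redundancy $\Theta(n^2/\nu(n))$. In particular, an exponent $\alpha$ is transformed into $2-1/\alpha$.
\end{theorem}

The map $\alpha\mapsto2-1/\alpha$ fixes $1$, so it preserves exponents that are close to linear. The predicate $T_g$ is the result of applying the theorem to $C_{2g}^*\mid C_{2g}$.

\paragraph*{Higher arities}
Combining this map with $\alpha\mapsto\alpha+1$ moves the accumulation point from $1$ to any rational $s\ge1$ (Theorem~\ref{thm:rational}). It also realizes the exponent $s$ itself in arity one more than the sum of the partial quotients of $s-1$. For $s=p/q$ this is never larger than the arity $p$ of~\cite{Richness}, and it is $O(\log p)$ when the partial quotients are bounded.

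\paragraph*{Comparison to earlier work}
Our lower bounds use the method of~\cite{Shrinking}. For $g=3$, our instance is the product of a girth-$6$ graph with a set that is constructed there. The link between cycles and girth, and the use of a selector coordinate, come from~\cite{Richness}. That paper also obtains its rational exponents by bundling the coordinates of a disjunction into overlapping tuples. Discarding the few constraints that enforce a condition is the idea behind the triangle inequality of~\cite{BG25}. What we add is the converse to the shrinking method for arbitrary conditional predicates, and a family of projections for which the optimal shrinking can be determined.

\subsection{Outline}

Section~\ref{sec:prelim} gives definitions and the facts about girth that we need. Section~\ref{sec:exact} proves the converse to the shrinking method and computes the optimal shrinking for a selector. Section~\ref{sec:applications} applies these results, first to ternary predicates and then to higher arities. Section~\ref{sec:conclusion} lists open questions.

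\section{Preliminaries}\label{sec:prelim}

We write $[r]=\{1,\dots,r\}$. All domains are finite, and constants in asymptotic notation may depend on the predicates involved. An \emph{instance} of arity $r$ is a pair $H=(V,E)$ with $E\subseteq V^r$. We call the elements of $V$ vertices or variables, and the elements of $E$ edges or constraints. The instance is \emph{$r$-partite} if $V$ is a disjoint union $V_1\sqcup\dots\sqcup V_r$ and $E\subseteq V_1\times\dots\times V_r$. An assignment $\psi:V\to D$ is applied to tuples entry by entry. For $I\subseteq[r]$, the map $\pi_I$ restricts a tuple to the coordinates in $I$.

\begin{definition}[\cite{BCK20,BG25}]
A \emph{conditional predicate} $P\mid Q$ is a pair $\emptyset\ne P\subsetneq Q\subseteq D^r$. A \emph{witness} for an edge $e$ of an instance $(V,E)$ is an assignment $\psi_e$ such that
\[
 \psi_e(e)\in Q\setminus P\qquad\text{and}\qquad\psi_e(e')\in P\quad\text{for all }e'\in E\setminus\{e\}.
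\]
The instance is \emph{non-redundant} for $P\mid Q$ if every edge has a witness. We write $\NRD(P\mid Q,n)$ for the largest number of edges in such an instance on $n$ vertices. An \emph{ordinary} predicate $\emptyset\ne P\subsetneq D^r$ is identified with $P\mid D^r$, and we then write $\NRD(P,n)$.
\end{definition}

Deleting edges preserves non-redundancy. We also use three standard operations.

\begin{lemma}\label{lem:basic}
Let $P\mid Q$ have arity $r$.
\begin{enumerate}
\item[(a)] A non-redundant instance on $n$ vertices gives an $r$-partite non-redundant instance with equally many edges and with parts of size $n$.
\item[(b)] A disjoint union of $r$-partite non-redundant instances is non-redundant.
\item[(c)] For each fixed integer $c\ge1$, we have $\NRD(P\mid Q,cn)=O(\NRD(P\mid Q,n))$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), make $r$ copies of each vertex and let position $i$ of each edge use the $i$th copy. A witness gives every copy the value of the original.

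For (b), fix $p\in P$. Extend a witness on one of the instances by assigning $p_i$ to the $i$th part of each of the others.

For (c), let $n\ge r$ and keep a uniformly random set of $n$ of the $cn$ vertices. Each edge survives with probability at least $((n-r+1)/cn)^r\ge(cr)^{-r}$.
\end{proof}

\paragraph*{Counting vertices instead of edges}
It is convenient to work with the inverse of the non-redundancy function.

\begin{definition}
For $m\ge1$, let $\nu_{P\mid Q}(m)$ be the least number of vertices in an $r$-partite instance that has $m$ edges and is non-redundant for $P\mid Q$.
\end{definition}

A single edge on $r$ distinct vertices is non-redundant, so Lemma~\ref{lem:basic}(b) gives
\begin{equation}\label{eq:nu-linear}
 \nu_{P\mid Q}(m)\le rm.
\end{equation}
We say that a predicate \emph{has exponent in $[a,b]$} if its non-redundancy is both $\Omega(n^a)$ and $O(n^b)$. In that case Lemma~\ref{lem:basic}(a) gives
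\begin{equation}\label{eq:inverse}
 \Omega(m^{1/b})\le\nu_{P\mid Q}(m)\le O(m^{1/a}).
\end{equation}

\paragraph*{Graphs of high girth}
Let $\ex_g(N)$ be the maximum number of edges in an $N$-vertex graph with no cycle of length less than $2g$. Every graph has a bipartite subgraph with at least half of its edges, so restricting to bipartite graphs changes this quantity by a factor of at most $2$. We use the following known bounds; see~\cite{FS13} for a survey.

\begin{theorem}\label{thm:girth}
Fix $g\ge2$.
\begin{enumerate}
\item[(a)] {\rm(Moore bound; see~\cite{AHL02})} $\ex_g(N)=O(N^{1+1/(g-1)})$.
\item[(b)] {\rm(Lazebnik, Ustimenko, and Woldar~\cite{LUW95})} If $g\ge3$, then $\ex_g(N)=\Omega(N^{1+2/(3g-5)})$.
\item[(c)] {\rm(See~\cite{Benson66,FS13})} If $g\in\{2,3,4,6\}$, then $\ex_g(N)=\Theta(N^{1+1/(g-1)})$.
\end{enumerate}
\end{theorem}

By the \emph{Erd\H{o}s girth conjecture for girth $2g$}~\cite{Erdos64} we mean the statement that the bound in (a) is tight.

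\section{Exact NRD Bounds from Shrinking Instances}\label{sec:exact}

\subsection{Projecting a Predicate}

Throughout this subsection, $P\mid Q$ has arity $r$, and $\cI=(I_1,\dots,I_\ell)$ is a list of nonempty subsets of $[r]$ whose union is $[r]$. For an $r$-tuple $x$, write
\[
 \pr_{\cI}x=(\pi_{I_1}x,\dots,\pi_{I_\ell}x).
\]
This map is injective, because the sets $I_j$ cover $[r]$.

\begin{definition}
The \emph{projected predicate} is the ordinary $\ell$-ary predicate
\[
 P^{\cI}=\{\pr_{\cI}x:x\in P\}.
\]
Its domain is any finite set into which each of the alphabets $\pi_{I_j}Q$ has been embedded. The images of different alphabets may overlap, and nothing below depends on the embeddings.
\end{definition}

\begin{definition}
We call $Q$ \emph{$\cI$-lossless} if every $x\in D^r$ with $\pi_{I_j}x\in\pi_{I_j}Q$ for all $j\in[\ell]$ belongs to $Q$.
\end{definition}

This is the lossless join condition of relational database theory. The next definition measures how well the instances of $P\mid Q$ can shrink.

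\begin{definition}
Let $\Sh_{\cI}(P\mid Q,n)$ be the maximum of $|E|$ over all $r$-partite instances $(V,E)$ that are non-redundant for $P\mid Q$ and satisfy $|\pi_{I_j}E|\le n$ for every $j\in[\ell]$.
\end{definition}

The number of vertices is not restricted in this definition, but $|E|\le n^\ell$ since $\pr_{\cI}$ is injective. In the terminology of~\cite{Shrinking}, such an instance with $|E|\ge n$ is $(|E|/n,\cI)$-shrinking.

\begin{theorem}\label{thm:exact}
For every $n\ge1$,
\begin{equation}\label{eq:exact-lower}
 \NRD(P^{\cI},\ell n)\ge\Sh_{\cI}(P\mid Q,n).
\end{equation}
If $Q$ is $\cI$-lossless, then also
\begin{equation}\label{eq:exact-upper}
 \NRD(P^{\cI},n)\le\Sh_{\cI}(P\mid Q,n)+\ell(r+1)n.
\end{equation}
\end{theorem}

\begin{proof}
The bound \eqref{eq:exact-lower} is a special case of the projection lemma of~\cite{Shrinking}, and we recall the argument. Let $(V,E)$ attain $\Sh_{\cI}(P\mid Q,n)$. Form the instance with parts $\pi_{I_1}E,\dots,\pi_{I_\ell}E$, taken to be disjoint, and with edges $\pr_{\cI}e$ for $e\in E$. It has at most $\ell n$ vertices. Given a witness $\psi_e$, assign to each vertex $t\in\pi_{I_j}E$ the value $\psi_e(t)\in\pi_{I_j}Q$. The edge $\pr_{\cI}e'$ then receives the tuple $\pr_{\cI}\psi_e(e')$. By injectivity, this tuple lies in $P^{\cI}$ exactly when $\psi_e(e')\in P$, that is, exactly when $e'\ne e$.

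We now prove \eqref{eq:exact-upper}. By Lemma~\ref{lem:basic}(a), it suffices to bound $|F|$ for a non-redundant instance of $P^{\cI}$ with edge set $F\subseteq U_1\times\dots\times U_\ell$, where the parts are disjoint and $|U_j|\le n$. We may assume that there are no isolated vertices.

\emph{Step 1: setting aside a linear number of edges.}
A \emph{slot of type $i$} is a pair $(u,i)$ with $u\in U_j$ and $i\in I_j$ for some $j$. There are at most $\ell rn$ slots. An edge $f=(f_1,\dots,f_\ell)$ \emph{identifies} the slots $(f_j,i)$ and $(f_{j'},i)$ whenever $i\in I_j\cap I_{j'}$. Let $\sim$ be the equivalence relation on slots generated by all edges of $F$. Equivalent slots have the same type.

Scan the edges in any order. Keep an edge if it contains a vertex that lies in no edge kept so far, or if it identifies two slots that are inequivalent under the edges kept so far. The first event occurs at most $\ell n$ times, and the second at most $\ell rn$ times. Hence the set $F_0$ of kept edges satisfies
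\[
 |F_0|\le\ell(r+1)n.
\]
By construction, $F_0$ covers all vertices and generates $\sim$.

\emph{Step 2: recovering an $r$-partite instance.}
Let $V_i$ be the set of $\sim$-classes of type $i$. For $f\in F$, define $\hat f\in V_1\times\dots\times V_r$ by letting $\hat f_i$ be the class of $(f_j,i)$, where $j$ is any index with $i\in I_j$. Such an index exists, and its choice does not matter. Put
\[
 E=\{\hat f:f\in F\setminus F_0\}.
\]
The tuple $\pi_{I_j}\hat f$ depends only on the vertex $f_j$. Therefore
\begin{equation}\label{eq:small-proj}
 |\pi_{I_j}E|\le|U_j|\le n\qquad\text{for all }j\in[\ell].
\end{equation}

\emph{Step 3: recovering the witnesses.}
Fix $f\in F\setminus F_0$, and let $\psi$ be a witness for $f$. Then $\psi$ satisfies every edge of $F_0$. Since $F_0$ covers all vertices, we have $\psi(u)\in\pi_{I_j}Q$ for every $u\in U_j$. Give the slot $(u,i)$ the entry of $\psi(u)$ indexed by $i$. Two slots identified by a satisfied edge receive the same value. Since $F_0$ generates $\sim$, these values define an assignment $\phi:V_1\sqcup\dots\sqcup V_r\to D$.

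For every $h\in F$ and every $j\in[\ell]$ we now have
\[
 \pi_{I_j}\phi(\hat h)=\psi(h_j)\in\pi_{I_j}Q.
\]
As $Q$ is $\cI$-lossless, it follows that $\phi(\hat h)\in Q$. The same equation says that $\pr_{\cI}\phi(\hat h)=\psi(h)$, so
\[
 \phi(\hat h)\in P\iff\psi(h)\in P^{\cI}\iff h\ne f.
\]
In particular $\hat h\ne\hat f$ for all $h\ne f$, and $\phi$ is a witness for $\hat f$ with respect to $P\mid Q$.

Thus $E$ has exactly $|F\setminus F_0|$ edges and is non-redundant for $P\mid Q$. By \eqref{eq:small-proj}, we get $|F\setminus F_0|\le\Sh_{\cI}(P\mid Q,n)$.
\end{proof}

\subsection{Optimal Shrinking with a Selector}

We now choose projections that are lossless for every $Q$.

\begin{definition}\label{def:lift}
Given $P\mid Q$ of arity $r$, define a conditional predicate of arity $r+1$ by
\[
 \widetilde P=(P\times\{0\})\cup(Q\times\{1\}),\qquad\widetilde Q=Q\times\{0,1\},
\]
and let
\[
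 \cI=\bigl(\{1,r+1\},\ \{2,r+1\},\ \dots,\ \{r,r+1\},\ [r]\bigr).
\]
The \emph{lift} of $P\mid Q$ is the ordinary $(r+1)$-ary predicate $\Lift(P\mid Q)=\widetilde P^{\,\cI}$.
\end{definition}

In the notation of~\cite{Shrinking}, $\widetilde P\mid\widetilde Q$ is the box product of $P\mid Q$ with $\{1\}\mid\{0,1\}$. The predicate $\widetilde Q$ is $\cI$-lossless. Indeed, the projection onto $[r]$ forces the first $r$ entries to form a tuple of $Q$, and the projection onto $\{1,r+1\}$ forces the last entry into $\{0,1\}$.

\begin{lemma}\label{lem:selector}
With $\nu=\nu_{P\mid Q}$ and $\cI$ as in Definition~\ref{def:lift}, we have for all $n\ge1$ that
\[
 \Sh_{\cI}\bigl(\widetilde P\mid\widetilde Q,(r+1)n\bigr)\ge\frac{n^2}{\nu(n)}
 \qquad\text{and}\qquad
 \Sh_{\cI}\bigl(\widetilde P\mid\widetilde Q,n\bigr)\le\frac{2rn^2}{\nu(n)}.
\]
\end{lemma}

\begin{proof}
For the lower bound, take an $r$-partite non-redundant instance of $P\mid Q$ with $\nu(n)$ vertices and with an edge set $G$ of size $n$. Let $Z$ be a set of $t=\lceil n/\nu(n)\rceil$ new vertices, and put $E=G\times Z$.

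To witness $(e,z)$, extend a witness $\psi_e$ by assigning $0$ to $z$ and $1$ to the rest of $Z$. The edge $(e,z)$ lands in $(Q\setminus P)\times\{0\}=\widetilde Q\setminus\widetilde P$. An edge $(e',z)$ with $e'\ne e$ lands in $P\times\{0\}$. An edge $(e',z')$ with $z'\ne z$ lands in $Q\times\{1\}$. So $E$ is non-redundant. It has $nt\ge n^2/\nu(n)$ edges, and by \eqref{eq:nu-linear} its projections satisfy
\[
 |\pi_{[r]}E|=n,\qquad|\pi_{\{i,r+1\}}E|\le t\,\nu(n)\le n+\nu(n)\le(r+1)n.
\]

For the upper bound, let $E\subseteq V_1\times\dots\times V_r\times Z$ be non-redundant for $\widetilde P\mid\widetilde Q$, with all projections onto $\cI$ of size at most $n$. The \emph{link} of $z\in Z$ is
\[
 E_z=\{e\in V_1\times\dots\times V_r:(e,z)\in E\}.
\]
Each link is non-redundant for $P\mid Q$. To see this, note that a witness for $(e,z)$ assigns $0$ to $z$ and sends $e$ into $Q\setminus P$. Because $z$ has value $0$, it must send every other edge of $E_z$ into $P$.

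Let $m_z=|E_z|$, and let $s_z$ be the number of vertices covered by $E_z$. The bounds on the projections give
\begin{equation}\label{eq:links}
 m_z\le|\pi_{[r]}E|\le n,\qquad\sum_{z\in Z}s_z=\sum_{i=1}^r|\pi_{\{i,r+1\}}E|\le rn.
\end{equation}
Suppose that $m_z\ge1$. By Lemma~\ref{lem:basic}(b), the disjoint union of $\lceil n/m_z\rceil$ copies of $E_z$ is non-redundant, and it has at least $n$ edges. Since $m_z\le n$, the number of copies is at most $2n/m_z$. Hence $\nu(n)\le2ns_z/m_z$. Summing over $z$ and using \eqref{eq:links},
\[
 |E|=\sum_{z\in Z}m_z\le\frac{2n}{\nu(n)}\sum_{z\in Z}s_z\le\frac{2rn^2}{\nu(n)}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:lift}
For every conditional predicate $P\mid Q$,
\[
 \NRD\bigl(\Lift(P\mid Q),n\bigr)=\Theta\!\left(\frac{n^2}{\nu_{P\mid Q}(n)}\right).
\]
In particular, if $P\mid Q$ has exponent in $[a,b]$, where $1\le a\le b$, then $\Lift(P\mid Q)$ has exponent in $[2-1/a,\ 2-1/b]$.
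\end{theorem}

\begin{proof}
Write $\nu=\nu_{P\mid Q}$. By \eqref{eq:exact-upper} and Lemma~\ref{lem:selector}, the non-redundancy is at most $2rn^2/\nu(n)+O(n)$. The first term absorbs the second, by \eqref{eq:nu-linear}.

Conversely, \eqref{eq:exact-lower} with $\ell=r+1$ and Lemma~\ref{lem:selector} give
\[
 \NRD\bigl(\Lift(P\mid Q),(r+1)^2n\bigr)\ge n^2/\nu(n).
\]
Lemma~\ref{lem:basic}(c) removes the factor $(r+1)^2$. The last assertion follows from \eqref{eq:inverse}.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Ternary Predicates}

Let $C_{2g}^*=C_{2g}\setminus\{(0,2g-1)\}$. Viewed as a graph, this is the path $0,1,\dots,2g-1$. Comparing \eqref{eq:Tg} with Definition~\ref{def:lift} shows that
\begin{equation}\label{eq:T-is-lift}
 T_g=\Lift(C_{2g}^*\mid C_{2g}).
\end{equation}
The following description of the non-redundant instances is from~\cite{Richness}. We include the short proof.

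\begin{lemma}\label{lem:cycle}
Let $G\subseteq V_1\times V_2$ be a bipartite graph. An edge of $G$ has a witness for $C_{2g}^*\mid C_{2g}$ if and only if it lies on no cycle of length less than $2g$.
\end{lemma}

\begin{proof}
A witness for $e=(u,v)$ maps $u$ to $0$, maps $v$ to $2g-1$, and maps each edge of $G-e$ to an edge of the path $0,1,\dots,2g-1$. So every path from $u$ to $v$ in $G-e$ has length at least $2g-1$, and every cycle through $e$ has length at least $2g$.

Conversely, suppose that $e$ lies on no shorter cycle. Let $d(w)$ be the distance from $u$ to $w$ in $G-e$, possibly infinite. Finite distances are even on $V_1$ and odd on $V_2$, and $d(v)\ge2g-1$. Define
\[
 \psi(w)=\begin{cases}\min\{d(w),2g-2\}&w\in V_1,\\ \min\{d(w),2g-1\}&w\in V_2.\end{cases}
\]
Then $\psi(e)=(0,2g-1)$. Let $(w,w')$ be any other edge. If $d(w)\le2g-2$, then $d(w')=d(w)\pm1\le2g-1$, so the edge is mapped to $(d(w),d(w'))\in C_{2g}^*$. Otherwise $d(w)\ge2g$ and $d(w')\ge2g-1$, so the edge is mapped to $(2g-2,2g-1)\in C_{2g}^*$.
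\end{proof}

\begin{theorem}\label{thm:ternary}
Fix $g\ge2$, and let $\nu_g(m)$ be the least number of vertices in a bipartite graph with $m$ edges and no cycle of length less than $2g$. Then
\begin{equation}\label{eq:ternary}
 \NRD(T_g,n)=\Theta\bigl(n^2/\nu_g(n)\bigr).
\end{equation}
Consequently:
\begin{enumerate}
\item[(a)] $\NRD(T_g,n)=O(n^{1+1/g})$.
\item[(b)] If $g\ge3$, then $\NRD(T_g,n)=\Omega(n^{1+2/(3g-3)})$.
\item[(c)] $\NRD(T_g,n)=\Theta(n^{1+1/g})$ if and only if the Erd\H{o}s girth conjecture holds for girth $2g$. In particular, $T_2,T_3,T_4,T_6$ have non-redundancy $\Theta(n^{3/2})$, $\Theta(n^{4/3})$, $\Theta(n^{5/4})$, $\Theta(n^{7/6})$, respectively.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:cycle}, $\nu_g=\nu_{C_{2g}^*\mid C_{2g}}$. Hence \eqref{eq:ternary} follows from \eqref{eq:T-is-lift} and Theorem~\ref{thm:lift}.

Theorem~\ref{thm:girth}(a) gives $\nu_g(m)=\Omega(m^{1-1/g})$, which proves (a).

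Theorem~\ref{thm:girth}(b) gives $\nu_g(m)=O(m^{(3g-5)/(3g-3)})$. This proves (b), since
\[
 2-\frac{3g-5}{3g-3}=1+\frac{2}{3g-3}.
\]

By \eqref{eq:ternary}, the bound in (a) is tight exactly when $\nu_g(m)=O(m^{1-1/g})$. This is equivalent to $\ex_g(N)=\Omega(N^{g/(g-1)})$, which is the girth conjecture for girth $2g$. The four special cases follow from Theorem~\ref{thm:girth}(c).
\end{proof}

Taking $g\ge\max\{3,1/\eps\}$ answers the question from the introduction.

\begin{corollary}
For every $\eps>0$ there are $\delta>0$ and a ternary predicate, on a domain of size $O(1+1/\eps)$, whose non-redundancy is $\Omega(n^{1+\delta})$ and $O(n^{1+\eps})$.
\end{corollary}

Upper bounds on non-redundancy need not come with an efficient algorithm. This one does.

\begin{proposition}
For fixed $g\ge2$, a polynomial-time algorithm reduces any $n$-variable instance of $\CSP(T_g)$ to a subset of $O(n^{1+1/g})$ of its constraints that has the same solutions.
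\end{proposition}

\begin{proof}
Split each variable into three copies, as in Lemma~\ref{lem:basic}(a). Any implication between constraints of the split instance also holds in the original. Carry out Steps~1 and~2 in the proof of Theorem~\ref{thm:exact}, which do not use non-redundancy. They produce a set $F_0$ of $O(n)$ constraints and a triple $\hat f=(x,y,z)$ for every other constraint $f$.

Keep $F_0$, and work with the triples of the constraints that remain outside $F_0$. Repeatedly delete a constraint $f$ if its triple $(x,y,z)$ equals the triple of another such constraint, or if $(x,y)$ lies on a cycle of length less than $2g$ in the link of $z$.

Suppose some assignment violated $f$ and satisfied all other remaining constraints. By Step~3, the triple $\hat f$ would be distinct from the other triples and would have a witness. This witness would also witness $(x,y)$ in the link of $z$, so by Lemma~\ref{lem:cycle} the constraint $f$ would not be deleted. Hence every deletion preserves the set of solutions.

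At the end, the triples are distinct, their projections have size at most $n$, and every link is non-redundant by Lemma~\ref{lem:cycle}. These are the only properties used in the upper bound of Lemma~\ref{lem:selector}. So at most $4n^2/\nu_g(n)=O(n^{1+1/g})$ constraints remain outside $F_0$.
\end{proof}

\begin{remark}
Brakensiek and Guruswami~\cite{BG25} proved the following for every ordinary predicate $P$. Each unweighted $n$-variable instance has a reweighted subinstance with $O(\NRD(P,n)\log^6n/\eps^2)$ constraints that preserves the number of violated constraints of every assignment up to a factor $1\pm\eps$. Moreover, $\NRD(P,n)$ constraints are necessary in the worst case. Theorem~\ref{thm:ternary} therefore shows that the exponents of optimal sparsifiers for ternary predicates also accumulate at $1$.
\end{remark}

\subsection{Higher Arities}

We combine the lift with the operation of adding a literal to a disjunction. The next lemma is essentially a special case of~\cite[Proposition~2.4]{Arity4}.

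\begin{lemma}\label{lem:plus}
Let $P\subsetneq D^r$ be an ordinary predicate, fix an element $0\in D$, and put
\[
 P^+=\{(x,z)\in D^r\times D:x\in P\text{ or }z\ne0\}.
\]
Then $\NRD(P^+,n)=\Theta(n\cdot\NRD(P,n))$.
\end{lemma}

\begin{proof}
A witness for an edge assigns $0$ to its last vertex. So the edges with a given last vertex form, after that vertex is dropped from the last position, a non-redundant instance of $P$. This gives the upper bound $n\cdot\NRD(P,n)$.

For the lower bound, note that $|D|\ge2$. Multiply the edge set of a largest non-redundant instance of $P$ by a set of $n$ new vertices. To witness $(e,z)$, extend a witness for $e$ by assigning $0$ to $z$ and a nonzero value to the other new vertices. This instance has $2n$ vertices, and Lemma~\ref{lem:basic}(c) finishes the proof.
\end{proof}

For a rational $s>1$, write $s-1=[a_0;a_1,\dots,a_t]$ as a continued fraction and put $\sigma(s)=a_0+\dots+a_t$. Both finite expansions of $s-1$ give the same sum. We set $\sigma(1)=0$.

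\begin{theorem}\label{thm:rational}
Let $s\ge1$ be rational.
\begin{enumerate}
\item[(a)] Some ordinary predicate of arity $1+\sigma(s)$ has non-redundancy $\Theta(n^s)$.
\item[(b)] For every $\eps>0$, some ordinary predicate of arity $3+\sigma(s)$ has exponent in an interval $[a,b]$ with $s<a\le b<s+\eps$.
\end{enumerate}
\end{theorem}

\begin{proof}
The operations $P\mapsto P^+$ and $P\mapsto\Lift(P\mid D^r)$ each produce an ordinary predicate and raise the arity by one. By Lemma~\ref{lem:plus} and Theorem~\ref{thm:lift}, they act on exponents through the continuous, strictly increasing maps
\[
 A(\alpha)=\alpha+1,\qquad B(\alpha)=2-1/\alpha.
\]
In terms of $x=\alpha-1$, these maps are $x\mapsto x+1$ and $x\mapsto x/(1+x)$. They are the two moves of the Calkin--Wilf tree~\cite{CW00}.

We claim that $s=\Phi(1)$ for a composition $\Phi$ of exactly $\sigma(s)$ such maps. This is clear for $s=1$. For $s>1$ put $x=s-1$. If $x\ge1$, then $x$ is the image of $x-1$ under the first move. If $0<x<1$, then $x$ is the image under the second move of $x/(1-x)$, whose reciprocal is $1/x-1$. In either case the sum of the partial quotients drops by one, and the claim follows by induction.

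For (a), apply the operations corresponding to $\Phi$ to the unary predicate $\{1\}\subseteq\{0,1\}$, whose non-redundancy is $n$.

For (b), apply them to $T_g$ with $g\ge3$. By Theorem~\ref{thm:ternary}, the result has exponent in
\[
 \Bigl[\Phi\Bigl(1+\frac{2}{3g-3}\Bigr),\ \Phi\Bigl(1+\frac1g\Bigr)\Bigr].
\]
Both endpoints exceed $\Phi(1)=s$, and both tend to $s$ as $g\to\infty$.
\end{proof}

\begin{remark}
For $s=p/q$ in lowest terms, the numerator and denominator of $x$ initially sum to $p$. Each step of the induction lowers this sum, which ends at $1$. Hence $1+\sigma(s)\le p$. When $s$ is a ratio of consecutive Fibonacci numbers, the arity in (a) is $O(\log p)$.
\end{remark}

\section{Conclusion and Open Questions}\label{sec:conclusion}

Shrinking instances were introduced as a source of lower bounds. We have shown that they determine the non-redundancy of a projected predicate whenever the condition is lossless. With one selector coordinate, this converts any conditional problem into an ordinary one while keeping small exponents small. Applied to cycles, it shows that ternary exponents accumulate at $1$.

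We have not determined the exact growth of $\NRD(T_g,n)$ for $g\notin\{2,3,4,6\}$. By \eqref{eq:ternary}, doing so is equivalent to determining the extremal number of edges at girth $2g$ up to a constant factor. It would be interesting to find ternary predicates with exponents tending to $1$ that can be computed exactly without progress on that problem. Our results also do not determine the non-redundancy of the predicates $\CYC_m^*$ of~\cite{Richness}.

Two larger questions about arity $3$ remain. First, is there a ternary predicate whose exponent lies strictly between $3/2$ and $2$? Lifts cannot supply one, since a binary conditional predicate has non-redundancy $O(n^2)$. Second, are the exponents of ternary predicates dense in some interval?

\end{document}
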